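# Absence of Rare Eigenstates in Translation-Invariant Lattice Hamiltonians at Finite Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almost all eigenstates of a translation-invariant quantum system are thermal, but the rare exceptions can prevent thermalization. We construct static, non-random, translation-invariant Hamiltonians of finite range for which such exceptions provably do not exist. We start from any integer-valued classical spin model in any dimension and add auxiliary spins and four mobile particles. In an extensive energy range, every eigenstate on $V$ sites then agrees with the microcanonical ensemble on any cube $A$, up to an error $O(|A|/V)$. The result covers the whole spectrum of a simple chain, as well as the ordered phase and the critical point of the Ising model. Long-time averages retain no memory of the initial state other than its energy distribution.

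---

Statistical mechanics assumes that an isolated system forgets everything about its preparation except a few conserved quantities. For quantum systems the accepted explanation is the eigenstate thermalization hypothesis (ETH): a single energy eigenstate already looks thermal to a local observer [1]. Biroli, Kollath and Läuchli [2] separated two versions of this statement. They proved the weak one, which says that the expectation values $\mathcal O_\psi=\langle\psi|\mathcal O|\psi\rangle$ of an intensive observable concentrate in an energy shell. For $V$ sites and summable thermal correlations,

$$\mathrm{Var}_\psi\,\mathcal O_\psi=O(1/V).\tag{1}$$

This also holds in integrable models, where rare non-thermal eigenstates can dominate the evolution after a quench. The strong version says that rare states are absent altogether. It implies thermalization, and Ref. [2] left open whether it is realized.

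Later work showed that the fraction of rare states is exponentially small [3] and that typical low-complexity states thermalize at high temperature [4]. Neither result excludes rare states, and non-integrable models containing them are known [5]. Statements about all eigenstates have been proved for random matrices [6], for coarse-grained densities of free fermions [7], and after non-local random perturbations [8].

The closest results concern local circuits. Ippoliti and Long [9] proved ETH outside a two-dimensional eigenspace for shift-register circuits, and embedded these circuits in static Hamiltonians by means of a clock particle. Tsuji [10] proved the strong ETH for Clifford circuits with site-dependent gates, and asked for translation-invariant examples. Both works obtain exponentially small errors, but only at infinite temperature. We know of no proof of the strong ETH for all local observables of a static, translation-invariant, finite-range Hamiltonian at finite temperature. This paper gives one, for a family of models built for the purpose.

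Consider a $d$-dimensional torus of $V=L^d$ sites with helical boundary conditions. The sites are $x\in\mathbb Z_V$, and a step in direction $i$ adds $L^{i-1}$. For $d=1$ this is an ordinary ring. Each site carries a spin $\sigma_x$ in a finite set $S\ni0$. Let $H_0(\sigma)$ be any translation-invariant, finite-range classical energy whose local terms are integers. We shift it so that it vanishes at $\sigma\equiv0$.

We add to each site a reservoir spin $b_x\in\{0,\dots,B\}$ and two digits $\alpha_x,\beta_x\in\mathbb Z_q$ that cost no energy. We also add four species of particles with finitely many internal states. Their numbers are conserved, and we work in the sector with one particle of each species. The Hamiltonian is

$$H=M+g\,(e^{i}W+e^{-i}W^\dagger),\qquad M=H_0+\sum_x b_x,\qquad 0<g<\tfrac14 .\tag{2}$$

Here $W=\sum_xW_x$ is a translation-invariant sum of finite-range terms that do not depend on $L$. It is unitary in our sector and commutes with $M$. The spectrum of $H$ therefore consists of disjoint bands around the integers $E$. The microcanonical state $\rho^E$ is the normalized projector on band $E$. A subscript $A$ denotes the reduction to a set of sites, with all their degrees of freedom included.

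**Theorem.** *For every $H_0$ and $\delta>0$ there are $B$, $q$, $W$ and a constant $C$ with the following property. Let $L$ be large and odd, and let $\delta\le E/V\le B-\delta$. Then every normalized eigenvector $\psi$ of $H$ in band $E$ satisfies, for every set of sites $A$,*

$$\big\|\,(|\psi\rangle\langle\psi|)_A-\rho^E_A\,\big\|_1\le C\,\frac{m(A)}{V},\qquad m(A)=|A+A|+|A-A|.\tag{3}$$

*For even $L$ the same holds for every eigenvector of definite momentum. If there are no spins $\sigma$, that is $|S|=1$, one may take $B=1$, and (3) holds in all bands.*

Here $A\pm A=\{x\pm x':x,x'\in A\}$. For a cube, $m(A)\le2^{d+1}|A|$, so all cubes of volume $o(V)$ are thermal. For any set, $m(A)\le2|A|^2$, so few-body observables are thermal wherever their sites lie. For a fixed local or intensive few-body observable, the variance bound (1) is replaced by a bound on the entire support:

$$\max_\psi\big|\mathcal O_\psi-\mathrm{Tr}\,\rho^E\mathcal O\big|=O(1/V).\tag{4}$$

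The proof, given in the Supplementary Information, combines three ideas.

1. An irreversible local rule drives all configurations of a given energy to one periodic orbit.
2. The operator $W$ walks reversibly around the graph of this rule. This is the Euler-tour method of Lange, McKenzie and Tapp [11], used as a Feynman clock [9,12]. We add a reversal of orientation, which forces every eigenstate to give equal weight to all configurations of its shell.
3. Phases in $W$ entangle each local variable with a distant digit, so that local coherences cancel exactly. Entanglement with distant partners also underlies the individual thermal eigenstates of Ref. [13]. Here it is enforced in all eigenstates.

The simplest example is the chain with $|S|=1$, $B=1$ and $q=2$. It has three qubits per site besides the particles, and each $W_x$ acts on four consecutive sites. Let $\gamma_e$ be the one-site Gibbs state in which $b=1$ has probability $e=1/(1+\exp(1/T))$, the digits are maximally mixed, and no particle is present. For any interval $A$ of length $\ell$ and any eigenvector covered by the theorem,

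$$\big\|(|\psi\rangle\langle\psi|)_A-\gamma_{E/L}^{\otimes\ell}\big\|_1\le C'\ell/L.\tag{5}$$

This holds across the whole spectrum, hence at every positive and negative temperature.

As a second example, take the Ising ferromagnet in $d\ge2$, with $H_0$ the number of unsatisfied bonds. At temperature $T>0$ the thermal energy density of $M$ lies between $1/(1+\exp(1/T))$ and $B/2+d$. Given $T_0>0$, a small enough $\delta$ therefore covers every $T\ge T_0$. In particular (3) holds at the critical point and in the ordered phase. No assumption on the decay of thermal correlations is needed.

These systems thermalize after a quench. Let $L$ be odd, and take any initial state, with weight $P_E$ in band $E$ and total weight $P_{\rm out}$ outside the range of the theorem. Its long-time average $\bar\rho$ satisfies

$$\Big\|\bar\rho_A-\sum_EP_E\,\rho^E_A\Big\|_1\le C\,\frac{m(A)}V+2P_{\rm out}.\tag{6}$$

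No condition on the overlaps with the eigenstates is required, and degeneracies are allowed.

In conclusion, the first scenario of Ref. [2], in which rare states disappear, is compatible with locality, translation invariance, energy conservation and thermal phase transitions. The result has clear limits. The models are engineered, the extensive part of their energy is classical, and the restriction to one particle of each species is used throughout. We obtain neither a relaxation time nor random-matrix level statistics. The strong ETH for a natural model, such as the Bose–Hubbard chain, remains open.

---

# Supplementary Information

## DEFINITION OF THE HAMILTONIAN

### Parameters

Write $H_0=\sum_xh_x$, where $h_x$ depends on the spins in $x+\{0,\dots,r\}^d$, vanishes at $\sigma\equiv0$, and obeys $|h_x|\le J$. For $R>\max(r,1)$ let $Q_z=z+\{0,\dots,R-1\}^d$. Let $\sigma^z$ be $\sigma$ with all spins in $Q_z$ reset to $0$, and let $\Delta_z=H_0(\sigma)-H_0(\sigma^z)$ be the energy released.

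Each of the $(R-r)^d$ terms inside $Q_z$ contributes $h_x(\sigma)$ to $\Delta_z$. At most $(R+r)^d-(R-r)^d$ other terms contribute, each by at most $2J$. Hence $|\Delta_z|\le2J(R+r)^d$, and summing over $z$ gives

$$\Big|\frac{\sum_z\Delta_z}{(R-r)^d}-H_0(\sigma)\Big|\le\eta V,\qquad \eta=2J\Big[\Big(\frac{R+r}{R-r}\Big)^d-1\Big].\tag{S1}$$

Choose $R$ so that $\eta\le\delta/2$, and an integer $B\ge\max\{1,2J(R+r)^d\}$. Put $q=|S|(B+1)$ and $\omega=e^{2\pi i/q}$. We encode the pair $(\sigma_x,b_x)$ as an element $s_x\in\mathbb Z_q$, called the *data* at $x$.

### An irreversible rule

The four particles may share a site. They are the *sweeper* at $p$, the *reader* at $y$, the *worker* at $z$ and the *wall* at $w$. The sweeper carries a digit $\mu\in\mathbb Z_q$, and the wall carries a bit $c$. A *configuration* $v$ specifies all variables introduced so far. Let $X_E$ be the set of configurations with $M=E$.

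One step of the map $F$ consists of the following three updates. All conditions refer to the configuration before the step.

**(a) Particles.**

| Condition | Update |
|---|---|
| $p\ne y$ | $p\to p+1$ |
| $p=y\ne z$ | $y\to y-1$ |
| $p=y=z\neq w$ | $p\to p+1$, $z\to z+1$ |
| $p=y=z=w$, $c=0$ | $p\to p+1$, $z\to z+1$, $c\to1$ |
| $p=y=z=w$, $c=1$ | $y\to y-1$, $w\to w-1$, $c\to0$ |

The difference $p-y$ increases by one at every step. The difference $z-y$ increases when $p=y$, and $z-w$ increases when $p=y=z$. The bit flips when all four particles coincide, and the wall moves at every second flip. Thus $(p,y,z,w,c)$ is an odometer. It runs through all its $2V^4$ values in one cycle, independently of the other variables.

**(b) Digits.** These change only when the sweeper moves. If $p\ne w$, exchange $\alpha_p\leftrightarrow\alpha_{p+1}$ and $\beta_p\leftrightarrow\mu$. If $p=w$, replace $(\alpha_p,\beta_p,\mu)$ by $(0,\mu,0)$. The latter is an *erasing step*.

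**(c) Data.** These change only in a *work step*, where $p=y=z\ne w$. Let $k=b_z+b_{z+1}$. If $0\le k+\Delta_z\le2B$, replace $\sigma$ by $\sigma^z$ and $k$ by $k+\Delta_z$. Then, in either case, set $b_{z+1}=\min(k,B)$ and $b_z=k-b_{z+1}$. The reservoir plays the role of a Creutz demon [14], and $F$ conserves $M$.

To the step $v\to Fv$ we attach a sign, a phase and a label.

- The sign $\tau(v)$ is $-1$ if the wall moves, and $+1$ otherwise.
- The phase $\chi(v)$ is the product of a factor $\omega^{\alpha_ps_p}$, present if $p=y$, and a factor $\omega^{\alpha_p\beta_p}$, present in an erasing step. When $p=y$ we say that site $p$ is *read*.
- The label $\kappa(v)$ records what is overwritten. In an erasing step it is $1+\alpha_p+q\beta_p$, with the digits taken in $\{0,\dots,q-1\}$. In a work step it enumerates, starting from $1$, the old values of $(\sigma|_{Q_z},b_z,b_{z+1})$. Otherwise it is $1$.

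Thus $1\le\kappa\le K:=\max\{q^2,|S|^{R^d}(B+1)^2\}$. Update (a) and the exchanges in (b) are invertible, and no step is both erasing and working. Therefore $Fv$ and $\kappa(v)$ together determine $v$.

### The reversible walk

Give the sweeper two more internal variables, a *slot* $j\in\mathbb Z_{K+1}$ and an *orientation* $o=\pm1$. The states $|v,j,o\rangle$ form an orthonormal basis of our sector. Define a unitary involution $\iota$ by

$$\iota|v,0,o\rangle=\chi(v)\,|Fv,\kappa(v),\tau(v)o\rangle,\qquad \iota|Fv,\kappa(v),\tau(v)o\rangle=\overline{\chi(v)}\,|v,0,o\rangle ,$$

with all remaining basis states fixed. Let $\pi|v,j,o\rangle=|v,j+o,o\rangle$, and set

$$W=\pi\iota .$$

The map $F$ inspects and changes only a bounded neighborhood of the sweeper. The existence and the form of a preimage with a given label are likewise determined in such a neighborhood. Hence $W=\sum_xW_x$, where $W_x$ collects the transitions that start with the sweeper at $x$. Each $W_x$ has finite range, and the $W_x$ are translates of one another. On local states with two particles of the same species we set $W_x=0$.

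The operator $W$ permutes the basis up to $q$th roots of unity. Its eigenvalues $\lambda=e^{i\theta}$ therefore have $\theta\in2\pi\mathbb Q$. The corresponding energies are $E+2g\cos(1+\theta)$. Since $1/\pi$ is irrational, distinct $\lambda$ give distinct energies. Thus **every eigenvector of $H$ is an eigenvector of both $M$ and $W$.** If $W\psi=\lambda\psi$ and $W|a\rangle=\varphi|a'\rangle$ for basis states $a,a'$, then

$$\psi(a')=\lambda^{-1}\varphi\,\psi(a).\tag{S2}$$

## PROOF OF THE BOUND (3)

The proof has three steps. We show that $F$ has one cycle in each shell, deduce that every eigenvector is uniformly spread over its shell, and then cancel the off-diagonal elements.

### First step: one cycle in each energy shell

**Lemma 1.** *For $E$ as in the theorem and $V$ large, $F$ has exactly one cycle in $X_E$. The wall moves $V$ times along it.*

*Proof.* Follow any orbit. The wall rests for $2V^3$ steps at a time. During such a stretch, rule (b) brings every digit to the wall and erases it. So all digits eventually become zero and stay zero. The set of nonzero spins never grows, so $\sigma$ is eventually constant. From then on $N=\sum_xb_x$ is constant as well.

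List the sites as $w+1,\dots,w+V=w$. A *pass* is the sequence of work steps on the consecutive bonds of this list. Exactly two passes occur between successive moves of the wall.

After a pass, the last site holds $\min(N,B)$ quanta. A move of the wall makes this site the first of the list. The next pass carries its content back to the end and restores the previous list of values. So one period of the wall acts on the list as a single pass.

Quanta move only toward the end of the list, so a pass that changes anything increases $\sum_i i\,b_{w+i}$. The list therefore becomes stationary, with $b_{w+i}=0$ or $b_{w+i+1}=B$ for each $i<V$. It then has the form $(0,\dots,0,*,B,\dots,B)$, which is determined by $N$.

In this regime, consider the first work step after a move of the wall. It occurs in turn at every site $z$, with

$$k=\min(N,B)+\max\big(0,N-B(V-1)\big).$$

Recall that $|\Delta_z|\le B$. If $N\le B(V-1)$, then $k\le B$ and every reset with $\Delta_z\ge0$ is accepted. If $N\ge B$, then $k\ge B$ and every reset with $\Delta_z\le0$ is accepted. Since $\sigma$ no longer changes, an accepted reset must have $\sigma^z=\sigma$, and so $\Delta_z=0$.

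If $N<B$, it follows that all $\Delta_z\le0$, and (S1) gives $E<\eta V+B$. If $N>B(V-1)$, then all $\Delta_z\ge0$, and $E>B(V-1)-\eta V$. Both cases are excluded for $V\ge2B/\delta$. Hence all these resets are accepted, so $\sigma\equiv0$ and $N=E$. When $|S|=1$ the same conclusion is automatic for every $E$.

The eventual configuration is thus determined by $E$ and the state of the odometer. The odometer has a single cycle, with $V$ moves of the wall. ∎

### Second step: equal weights

If $u$ is not on a cycle of $F$, then $u$ and all its iterated preimages form a finite tree $\mathcal T(u)$. Starting from $(Fu,\kappa(u),o)$, the walk $W$ makes an *excursion* with the following properties.

- It visits each pair $(v,j)$ with $v\in\mathcal T(u)$ exactly once.
- It arrives at $(Fu,\kappa(u)+o,o)$ after $(K+1)|\mathcal T(u)|+1$ steps, with total phase $1$.
- On reaching a state over $v$, it has accumulated the phase $\overline{\Phi(v)}$, where $\Phi(v)=\chi(v)\chi(Fv)\cdots\chi(u)$.

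These follow by induction on the tree. The walk crosses to $u$ and runs through all its nonzero slots. An empty slot takes one step, and an occupied slot starts a smaller excursion. The walk then reaches slot $0$ and crosses back, undoing the sign and the phase of the first crossing.

**Lemma 2.** *For $\psi$ as in the theorem, $\sum_{j,o}|\psi(v,j,o)|^2=1/|X_E|$ for every $v\in X_E$.*

*Proof.* By Lemma 1, $X_E$ is one cycle with trees attached. At a vertex of the cycle, let $\kappa$ be the slot of the incoming cycle edge.

A walk moving forward along the cycle visits the slots $\kappa+1,\dots,K,0$ if $o=+1$, and $\kappa-1,\dots,1,0$ if $o=-1$. It makes an excursion into each tree attached at these slots. The two orientations together cover every attached tree once. The forward walks therefore contain exactly $K+1$ basis states over each $v\in X_E$.

A walk moving backward visits the slots $1,\dots,\kappa$ if $o=+1$, and $K,\dots,\kappa$ if $o=-1$. The backward walks contain the other $K+1$ basis states over each $v$.

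The orientation is reversed $V$ times per lap of the cycle. For odd $V$, the two forward orientations thus belong to a single orbit of $W$, and so do the two backward ones. By (S2), $|\psi|$ is constant on each orbit, which proves the claim.

For even $V$ there are two forward and two backward orbits. Translation by one site shifts the cycle by one period of the wall and preserves $o$, so it exchanges the members of each pair. If $\psi$ has definite momentum, $|\psi|$ is equal on both members, and the claim follows again. ∎

### Third step: cancellation of local coherences

Fix a nonempty set $A$.

**Rounds.** While the wall is at rest, divide the steps of $F$ into *rounds*, each ending with an erasing step. A round has at most $V+2$ steps. The present round has number $0$. Let $\alpha^{(n)}$ and $\beta^{(n)}$ be the digits erased at the end of round $n$.

In each round, rule (b) drags one $\alpha$ digit along with the sweeper. It shifts the other $\alpha$ digits by $-1$ and the $\beta$ digits by $+1$. Consequently:

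1. During round $n$, the $\alpha$ digit at the sweeper's site is $\alpha^{(n)}$.
2. The zeros written at the end of round $n$ are $\alpha^{(n+V)}$ and $\beta^{(n+V+1)}$.
3. At present, a site $x=w+i\ne p$ with $1\le i\le V$ holds $\alpha^{(n_\alpha(x))}$ and $\beta^{(n_\beta(x))}$, where $n_\alpha(x)\in\{i-1,i\}$ and $n_\beta(x)\in\{V-i,V-i+1\}$.

**Good configurations.** We impose three conditions. The first two concern only the positions of the particles, with distances measured on the ring $\mathbb Z_V$.

**(G1)** The four sets $A-w$, $w-A$, $y-A$ and $\{0\}$ are pairwise more than $4$ apart.

**(G2)** We have $p\notin A$, and $z$ is more than $4$ away from $w$. Moreover, $A$ is disjoint from $z'+\{-r,\dots,R-1+r\}^d$ for all $z'$ within distance $2$ of $z$.

All four particles then lie outside $A$. The worker moves once every $V^2$ steps. By (G2), during the $2V^2$ steps before and after the present, the wall is at rest and the work steps neither use nor change the data in $A$. This window contains the rounds $-V,\dots,V-1$.

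The first reading occurs in round $0$ or $1$. After a site is read, the next reading is one site to the left and one round later, with two exceptions. A reading at the worker's position is followed by another at the same site in the next round. A reading at $w+1$ is followed by a reading at $w$ in the same round. Each exception occurs at most once before the reader reaches a given $x\in A$. So $x$ is read exactly once in rounds $0,\dots,V-1$, in a round $n_s(x)$ with

$$-1\le n_s(x)-\big[(y-x)\bmod V\big]\le2 .$$

By (G1), the $3|A|$ numbers $n_\alpha(x),n_\beta(x),n_s(x)$ with $x\in A$ are all distinct and lie in $[1,V-2]$. Call their set $I$. The last condition is:

**(G3)** $\alpha^{(m)}\ne0$ for some $m$ with $\max I<m\le V-1$.

Let $G$ be the set of configurations that satisfy (G1)–(G3). Membership in $G$ depends only on the variables outside $A$. It is unaffected by changing a digit whose index is in $I$.

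Under the uniform distribution on $X_E$, the four positions and all digits are independent and uniform. Condition (G1) can fail only if one of the following occurs:

- $w$ or $y$ is within distance $4$ of $A$;
- $2w$ or $y+w$ is within distance $4$ of $A+A$;
- $y-w$ is within distance $4$ of $A-A$.

The total probability of these events is $O(m(A)/V)$. Condition (G2) fails with probability $O(|A|/V)$.

Given positions that satisfy (G1) and (G2), condition (G3) fails with probability

$$q^{-(V-1-\max I)}\le\sum_{n\in I}2^{-(V-1-n)}.$$

Each $n\in I$ exceeds one of the uniformly distributed residues $x-w$, $w-x$, $y-x$ by at most $2$. Averaging over the positions and summing the geometric series bounds this contribution by $2|A|/V$. Altogether,

$$\mathrm{Prob}(G^c)\le C\,m(A)/(2V),\tag{S3}$$

where $C$ depends only on $R$, $r$ and $d$.

**Lemma 3.** *Let $P$ be the projector on $G$. For every eigenvector $\psi$ of $W$, the operator $(P|\psi\rangle\langle\psi|P)_A$ is diagonal in the configuration basis.*

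*Proof.* Let $v,v'\in G$ agree outside $A$ and differ at a site $x\in A$. We select a round $n\in I$ and one digit, the *pivot*, as follows.

| Variable that differs | Round $n$ | Pivot |
|---|---|---|
| $\alpha_x$ | $n_\alpha(x)$ | $\beta^{(n)}$ |
| $\beta_x$ | $n_\beta(x)$ | $\alpha^{(n)}$ |
| $s_x$ | $n_s(x)$ | $\alpha^{(n)}$ |

If several choices are possible, take the first in some fixed order. The choice then depends only on the two contents of $A$ and the particle positions. Since the elements of $I$ are distinct, the pivot lies outside $A$.

Write $v_a$ and $v'_a$ for the configurations with the pivot set to $a\in\{0,\dots,q-1\}$. They all belong to $G$. It suffices to prove that, for all $j$ and $o$,

$$\sum_a\psi(v_a,j,o)\,\overline{\psi(v'_a,j,o)}=0,\tag{S4}$$

because each off-diagonal element of the reduced operator is a sum of such expressions.

Let $u_a$ be the iterate of $v_a$ just before the erasing step that ends round $n$. Its image $u_*=Fu_a$ does not depend on $a$. The vertex $u_*$ has $q^2$ preimages, with labels $1+\alpha^{(n)}+q\beta^{(n)}$, which fill the slots $1,\dots,q^2$.

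*The trees of these preimages are isomorphic.* Take $m$ as in (G3). The digit $\alpha^{(m)}$ is nonzero, whereas the end of round $m-V$ would have set it to zero. So no chain of preimages extends back through that step. The trees are therefore finite, and they lie within the window in which the wall is at rest.

The erasing steps inside these trees end rounds $n'$ with $m-V<n'<n$. They remove digits of index less than $n$ and write digits of index greater than $m$. Digits with index in $[n,m)$ are merely transported, so their values affect neither the existence of a preimage nor its label. The same is true of the data in $A$, by (G2).

It follows that the $q^2$ labelled trees are isomorphic. They are also isomorphic to the corresponding trees for $v'$. Indeed, at this stage the iterates of $v$ and $v'$ differ only in the data in $A$ and in digits with index in $[n,\max I]$. All the excursions concerned thus have the same length $D$.

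*Dependence of the amplitude on the pivot.* Applying (S2) to consecutive excursions from $u_*$ gives

$$\psi(u_*,\kappa,o)=\lambda^{-oD(\kappa-1)}\,\psi(u_*,1,o),\qquad1\le\kappa\le q^2 .$$

The vertex $v_a$ occupies the same place in $\mathcal T(u_a)$ for every $a$, and the orientation is never reversed in this tree. So the excursion reaches $(v_a,j,o)$ after a number $t$ of steps that does not depend on $a$, and

$$\psi(v_a,j,o)=\lambda^{-t}\,\overline{\Phi(v_a)}\,\psi\big(u_*,\kappa(u_a),o\big).$$

Let $S_i$ be the sum of the data read along the orbit of $v$ in round $i$. It does not depend on the digits. By property 1 of the rounds,

$$\Phi(v)=\omega^{\sum_{i=0}^{n}\alpha^{(i)}(\beta^{(i)}+S_i)} .$$

The last three equations give

$$\psi(v_a,j,o)=\zeta^{a}\,\omega^{-a f(v)}\,\psi(v_0,j,o).\tag{S5}$$

If the pivot is $\beta^{(n)}$, then $\zeta=\lambda^{-oDq}$ and $f=\alpha^{(n)}$. If the pivot is $\alpha^{(n)}$, then $\zeta=\lambda^{-oD}$ and $f=\beta^{(n)}+S_n$. The same formula holds for $v'$, with the same $\zeta$.

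*Cancellation.* The data outside $A$ evolve identically along the orbits of $v$ and $v'$. We compute $f(v)-f(v')$ for each row of the table.

- In the first row it is $\alpha_x-\alpha'_x$.
- In the second row no site of $A$ is read in round $n$, so it is $\beta_x-\beta'_x$.
- In the third row $\beta^{(n)}$ lies outside $A$, and $x$ is the only site of $A$ read in round $n$, so it is $s_x-s'_x$.

In every case it is nonzero in $\mathbb Z_q$. Since $|\zeta|=1$, the sum (S4) is proportional to $\sum_a\omega^{-a[f(v)-f(v')]}=0$. ∎

**End of the proof.** The projector $P$ acts only on the complement of $A$. Hence, for any state $\rho$,

$$\rho_A=(P\rho P)_A+(P^\perp\rho P^\perp)_A .$$

By Lemmas 2 and 3, the first term is exactly the same for $|\psi\rangle\langle\psi|$ and for $\rho^E$. The variables $j$ and $o$ belong to the sweeper and are traced out in this term. For both states the second term is positive, and its trace is $\mathrm{Prob}(G^c)$ by Lemma 2. The trace distance is therefore at most $2\,\mathrm{Prob}(G^c)$, and (S3) gives (3). ∎

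## CONSEQUENCES AND DISCUSSION OF THE BOUND (3)

### Comparison with the Gibbs state

In the simple chain, a particle lies in $A$ with microcanonical probability at most $4\ell/L$. Otherwise the digits in $A$ are uniform, and the $b_x$ are $\ell$ draws without replacement from $E$ ones and $L-E$ zeros. For an urn of $L$ balls in two colors, the laws of $\ell$ draws with and without replacement differ by at most $4\ell/L$ in $\ell^1$ norm [15]. Together with (3), this proves (5).

### Long-time behavior

The time average $\bar\rho$ commutes with $H$. It is therefore a mixture of eigenvectors, with total weight $P_E$ in band $E$. Convexity of the norm gives (6). For even $L$ the same argument applies to translation-invariant initial states.

For the simple chain, let $\bar e$ and $\Delta e$ be the mean and the standard deviation of $M/L$ in the initial state. Since $\|\gamma_e^{\otimes\ell}-\gamma_{e'}^{\otimes\ell}\|_1\le2\ell|e-e'|$, we obtain

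$$\|\bar\rho_A-\gamma_{\bar e}^{\otimes\ell}\|_1\le C'\ell/L+2\ell\,\Delta e .$$

So every quench with $\Delta e\to0$ thermalizes in the sense of Ref. [2].

Temporal fluctuations can be bounded as well. Let $\mathcal O=V^{-1}\sum_x\mathcal O_x$ be the spatial average of a local Hermitian operator, and let $\mathcal O_*$ be a real number. Then $(\mathcal O-\mathcal O_*)^2$ is an average of few-body operators, so (6) applies to it. The time average of $(\langle\mathcal O\rangle_t-\mathcal O_*)^2$ is thus at most

$$\sum_EP_E\,\mathrm{Tr}\,\rho^E(\mathcal O-\mathcal O_*)^2+O(V^{-1}+P_{\rm out}).$$

Whenever $P_{\rm out}\to0$ and $\mathcal O$ concentrates at $\mathcal O_*$ in the occupied microcanonical shells, the observable stays near that value at most times. No assumption on energy gaps is needed.

### Sharpness of the rate

In an eigenvector of definite momentum, the local observable $e^{i}W_x+e^{-i}W_x^\dagger$ has expectation $2\cos(1+\theta)/V$. The orbits of $W$ have length at least $2V^4$, and the eigenvalues belonging to one orbit are equally spaced on the unit circle. Within a single band, this expectation therefore spreads over an interval of length close to $4/V$. The order $1/V$ in (3) and (4) cannot be improved for these models.

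## References

[1] J. M. Deutsch, Phys. Rev. A **43**, 2046 (1991); M. Srednicki, Phys. Rev. E **50**, 888 (1994); M. Rigol, V. Dunjko and M. Olshanii, Nature **452**, 854 (2008).

[2] G. Biroli, C. Kollath and A. M. Läuchli, Phys. Rev. Lett. **105**, 250401 (2010).

[3] T. Mori, arXiv:1609.09776.

[4] S. Pilatowsky-Cameo and S. Choi, arXiv:2409.07516.

[5] N. Shiraishi and T. Mori, Phys. Rev. Lett. **119**, 030601 (2017).

[6] G. Cipolloni, L. Erdős and D. Schröder, Commun. Math. Phys. **388**, 1005 (2021).

[7] N. Shiraishi and H. Tasaki, J. Stat. Phys. **191**, 82 (2024), and the discussion of the free Fermi gas in Ref. [8].

[8] B. Roos, S. Sugimoto, S. Teufel, R. Tumulka and C. Vogel, arXiv:2408.15832.

[9] M. Ippoliti and D. M. Long, arXiv:2509.04410.

[10] N. Tsuji, arXiv:2611.22391.

[11] K.-J. Lange, P. McKenzie and A. Tapp, J. Comput. Syst. Sci. **60**, 354 (2000). Tracing walks with orientation-reversing edges is standard in topological graph theory; see B. Mohar and C. Thomassen, *Graphs on Surfaces* (Johns Hopkins University Press, 2001).

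[12] R. P. Feynman, Found. Phys. **16**, 507 (1986). Reversible machines were used to prove the undecidability of thermalization by N. Shiraishi and K. Matsumoto, Nat. Commun. **12**, 5084 (2021).

[13] Y. Chiba and Y. Yoneta, Phys. Rev. Lett. **133**, 170404 (2024).

[14] M. Creutz, Phys. Rev. Lett. **50**, 1411 (1983).

[15] P. Diaconis and D. Freedman, Ann. Probab. **8**, 745 (1980).
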